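\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{axiom}{Axiom}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\Ext}{\mathrm{Lift}}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}

\title{Differential Geometry of Synthetic Stacks\\ and Homogeneous Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

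\begin{abstract}
In synthetic algebraic geometry, formal smoothness is a pointwise condition which makes sense for every type. Cherubini, Ritter, Moeneclaey and Wärn characterized it for schemes, using differentials and local equations, and conjectured that it implies the global infinitesimal lifting property.

We prove this conjecture and extend their differential criteria to a much larger class of types, which we call homogeneous. It contains all algebraic $n$-stacks, as well as ind-schemes and mapping types which are not algebraic. Both results fail for arbitrary sets. We also show that smooth maps of schemes, and smooth stacks over an affine base, are locally standard over their base. For affine schemes this needs only one of the three axioms of the theory. Finally, we check that the synthetic notions agree with the external ones for schemes.
\end{abstract}

\tableofcontents

\section*{Introduction}

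Synthetic algebraic geometry studies schemes from inside the Zariski topos, where they are types with a property and need no additional structure. The idea goes back to Kock \cite{kock} and was developed by Blechschmidt \cite{ingo}. We use the system of Cherubini, Coquand and Hutzler \cite{CCH}. Its language is homotopy type theory \cite{hott}, and it postulates a commutative ring $R$. For a finitely presented $R$-algebra $A$, the set $\Spec A$ of algebra maps $A\to R$ is called an affine scheme. There are three axioms.

\begin{axiom}[Locality]
We have $1\neq 0$ in $R$, and an invertible sum has an invertible summand.
\end{axiom}

\begin{axiom}[Duality]
Evaluation $A\to R^{\Spec A}$ is bijective whenever $A$ is finitely presented.
\end{axiom}

\begin{axiom}[Zariski-local choice]
A family of merely inhabited types over $\Spec A$ merely has sections over principal opens $D(f_1),\dots,D(f_m)$ with $(f_1,\dots,f_m)=A$.
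\end{axiom}

The differential theory in this system is due to Cherubini, Ritter, Moeneclaey and Wärn \cite{CRMW}. They call a proposition \emph{closed dense} if it states that finitely many nilpotent elements of $R$ vanish. A type $X$ is \emph{formally smooth}, \emph{formally unramified} or \emph{formally étale} when $X\to X^P$ is respectively a surjection, an embedding or an equivalence for each such $P$. A map has one of these properties when its fibers do. Their main results are that a map from a smooth scheme to a scheme is smooth exactly when its differentials are surjective, with similar criteria for the other two classes, that tangent spaces of smooth schemes are finite free, and that smooth schemes are locally standard. In \cite[Section 1.4]{CRMW} they obtain lifts along nilpotent extensions only Zariski-locally, and conjecture that these exist globally. They also leave open whether their notions match the external ones.

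The definitions apply to all types, but these theorems are about schemes. Many natural constructions of type theory, such as function types, quotients and deloopings, lead out of schemes. So one wants to know for which types the theory holds.

Classical deformation theory suggests where to look. There one asks a functor to be compatible with pushouts along nilpotent extensions. This condition originates with Schlessinger \cite{schlessinger}, and was studied for stacks in groupoids under the name of homogeneity by Wise \cite{wise}, Hall \cite{hall} and Hall and Rydh \cite{HR}. In particular Hall \cite[Section 4]{hall} uses it to compare local and global lifting problems. For the external infinitesimal theory of higher algebraic stacks, see Toën and Vezzosi \cite{TV}. We borrow the idea and the name, but the definition has to change: the fiber products of rings that it involves need not be finitely presented, so the axioms say nothing about their spectra. On the synthetic side, the closest work besides \cite{CRMW} is the study of microlinear higher types by Myers \cite{myers}. Étale sheaves were used synthetically by Coquand and Moeneclaey \cite{CM}, and higher stacks defined by atlases by Lichtnau \cite{lichtnau}.

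\paragraph{Contribution and organization of the article.}
We call a truncated type \emph{homogeneous} if every map from an infinitesimal pushout of affine schemes, into the type or one of its iterated identity types, factors through an affine scheme (Definition~\ref{def-homogeneous}). This condition is stable under dependent sums and under products over flat schemes (Theorem~\ref{stability}). It holds for all schemes and all algebraic $n$-stacks, for the Zariski or the étale topology (Corollary~\ref{stacks-homogeneous}).

We prove that a formally smooth map with $n$-homogeneous fibers has global lifts (Theorem~\ref{global-lifts}). The case of schemes is the conjecture of \cite{CRMW}. The proof uses no cohomology, and it shows that formal smoothness does not change when existence is weakened to étale-local existence.

We then prove the three differential criteria for all maps between homogeneous types, with smoothness of the source replaced by a condition which is also necessary (Theorem~\ref{differential-criteria}). Tangent spaces of formally smooth homogeneous sets are flat modules (Proposition~\ref{flat-tangent}).

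The best one could hope for is that global lifting and the differential criteria hold for all types. We disprove both (Propositions~\ref{no-global-lift} and~\ref{no-criteria}). For quotients of smooth schemes by maps whose fibers are schemes, homogeneity is exactly the missing condition in the submersion criterion (Corollary~\ref{necessity}).

Finally, we prove the local algebraic description for maps and for stacks (Theorem~\ref{affine-standard} and Corollary~\ref{stack-standard}). For maps of affine schemes, neither locality nor choice is needed. The appendix settles the comparison with the external definitions.

The external counterparts of these statements for schemes and algebraic stacks are classical. What is new is that they follow from the axioms, for all homogeneous types and uniformly in an internal truncation level. We do not know whether the whole theory extends to types which are not truncated.

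\section{Homogeneous types}

In this section we define homogeneous types and show that they are stable under the main type formers. The essential point is that a condition on each member of a family implies a condition on the whole family.

\subsection{Conventions}

Existence always means mere existence. We write $\cO(X)$ for the algebra $R^X$, and $W_s$ for the fiber over $s$ of a map $W\to S$. A type $X$ is \emph{$Q$-null} if $X\to X^Q$ is an equivalence. We use the following basic consequences of the axioms, see \cite{CCH}.

\begin{itemize}
\item By duality alone, affine schemes are dual to finitely presented algebras. A map from any type $Z$ to an affine scheme $S$ amounts to an algebra map $\cO(S)\to\cO(Z)$. If $I\subseteq\cO(S)$ is finitely generated, a function vanishing on the zero set $V(I)$ lies in $I$. In particular, if $r_1=\dots=r_m=0$ implies $r=0$, then $r\in(r_1,\dots,r_m)$.
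\item \emph{Boundedness.} Let $S$ be affine and let $Q_k(s)$ be propositions increasing with $k:\N$. If each $s:S$ satisfies some $Q_k$, then one $k$ works for all $s$. So a function $S\to\N$ splits $S$ into finitely many principal opens, given by idempotents, on which it is constant.
\item Affine schemes are stable under finite sums, and their open subsets are finite unions of principal opens.
\item Closed propositions and the schemes $\Spec R[T]/(T^k)$ have choice. A map from the latter to $\Bool$ is constant, since nilpotent elements are not not zero.
\end{itemize}

We also use some facts from \cite[Section 1]{CRMW}, which hold for arbitrary types. The three formal properties can be tested on the propositions $\epsilon=0$ with $\epsilon^2=0$. Open propositions and finite types are formally étale. Formal smoothness is stable under dependent sums, passes to the target of a surjection, and can be checked on a finite open cover.

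\subsection{Definitions}

A \emph{thickening} is an inclusion $V(N)\subseteq\Spec A$, with $N$ a finitely generated nilpotent ideal. It is \emph{square-zero} if $N^2=0$. Every thickening is a finite composite of square-zero ones, and its fibers are closed dense.

\begin{definition}
A \emph{pinching} is the pushout $Z$, taken in types, of a span of affine schemes
\[ Z_2\longleftarrow Z_0\subseteq Z_1 \]
where the inclusion is a thickening and the other map is arbitrary.
\end{definition}

We have $\cO(Z)=\cO(Z_1)\times_{\cO(Z_0)}\cO(Z_2)$, so $\cO(Z)\to\cO(Z_2)$ is surjective with nilpotent kernel. Given $Z\to S$ and a map of affine schemes $W\to S$, we write $Z_W=Z\times_SW$. Pushouts of types are stable under pullback, so $Z_W$ is the pinching of the pulled back span. In particular the fibers $Z_s$ are pinchings.

\begin{definition}\label{def-homogeneous}
A type $X$ is \emph{pinchable} if every map from a pinching to $X$ factors through an affine scheme. It is \emph{$(-2)$-homogeneous} if it is contractible, and \emph{$(n+1)$-homogeneous} if it is pinchable and its identity types are $n$-homogeneous. It is \emph{homogeneous} if it is $n$-homogeneous for some $n$.
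\end{definition}

These conditions are propositions. An $n$-homogeneous type is an $n$-type, and it is also $(n+1)$-homogeneous.

\begin{lemma}\label{first-examples}
Affine schemes are $0$-homogeneous. Formally étale $n$-types are $n$-homogeneous. The union of an increasing sequence of $n$-homogeneous subtypes is $n$-homogeneous.
\end{lemma}

\begin{proof}
Affine schemes are pinchable, and their identity types are affine propositions.

Identity types of formally étale types are formally étale, so for the second claim we only need a formally étale $X$ to be pinchable. Write $\cO(Z_2)=R[X_1,\dots,X_m]/I$ and lift the generators to $\cO(Z)$. Then some $I^k$ is sent to zero, which gives $Z\to V=\Spec R[X_1,\dots,X_m]/I^k$. Restriction of $X$-valued maps along a thickening is an equivalence. Applying this to $Z_2\subseteq V$ and to $Z_0\subseteq Z_1$ shows that $X^V\to X^{Z_2}$ and $X^Z\to X^{Z_2}$ are equivalences. So is $X^V\to X^Z$.

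For the last claim, any two points lie in a common member of the sequence. So does the image of a pinching $Z$, by boundedness applied to $Z_1+Z_2$.
\end{proof}

\begin{definition}
Let $\tau:Z\to S$ be a map from a pinching to an affine scheme, and $E$ a family of types over $S$. A section $\sigma:\prod_{z:Z}E(\tau z)$ \emph{spreads out} if $(\tau,\sigma):Z\to\sum_SE$ factors through an affine scheme.
\end{definition}

This means that $\tau$ factors as $Z\to S'\to S$ with $S'$ affine, in such a way that $\sigma$ is the restriction of a section of $E$ over $S'$. Two sections which spread out do so over a common $S'$, namely a fiber product over $S$.

\subsection{Stability results}

A map of affine schemes $W\to S$ is \emph{flat} if $\cO(W)$ is a flat $\cO(S)$-module. A scheme is \emph{flat} if it has a finite open cover by affine schemes which are flat over $1$.

\begin{lemma}\label{base-change}
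Let $\tau:Z\to S$ be as above, $W\to S$ a flat map of affine schemes and $F$ a family over $W$. If a section of $F$ along $Z_W\to W$ spreads out, so does the corresponding section of $s\mapsto\prod_{w:W_s}F(w)$ along $\tau$.
\end{lemma}

\begin{proof}
Tensoring the exact sequence
\[ 0\to\cO(Z)\to\cO(Z_1)\times\cO(Z_2)\to\cO(Z_0) \]
with $\cO(W)$ gives $\cO(Z_W)=\cO(Z)\otimes_{\cO(S)}\cO(W)$. Suppose that the section is defined over an affine $V$, with $Z_W\to V\to W$. The algebra $\cO(V)$ is finitely presented over $\cO(W)$, and $\cO(Z)$ is a filtered colimit of finitely presented $\cO(S)$-algebras $C$. So $\cO(V)\to\cO(Z_W)$ factors through some $C\otimes_{\cO(S)}\cO(W)$, as a map of $\cO(W)$-algebras. With $S'=\Spec C$ we get maps $Z_W\to S'\times_SW\to V$ over $W$. The resulting section of $F$ over $S'\times_SW$ is the required section over $S'$.
\end{proof}

We will prove the following statement by induction on $n$:
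\begin{quote}
$(\mathrm H_n)$\quad For any family of $n$-homogeneous types over an affine scheme, every section along a map from a pinching spreads out.
\end{quote}
Note that $(\mathrm H_n)$ implies $(\mathrm H_m)$ for $m\leq n$. We call a type \emph{flat cellular} if it is built from flat affine schemes by finitely many pushouts and binary products.

\begin{lemma}\label{sums-products}
Assume $(\mathrm H_n)$. Let $F$ be a family of $n$-homogeneous types over $X$.
\begin{enumerate}[(i)]
\item If $X$ is $n$-homogeneous, so is $\sum_XF$.
\item If $X$ is flat cellular, then $\prod_XF$ is $n$-homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Identity types of sums are sums of identity types, so by induction on $n$ it is enough to show that $\sum_XF$ is pinchable. Given $Z\to\sum_XF$, factor its first component through an affine scheme $S$, and apply $(\mathrm H_n)$ to the pullback of $F$ to $S$.

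(ii) Suppose first that $X$ is flat and affine. By function extensionality and induction on $n$, it is again enough to prove pinchability. A map $Z\to\prod_XF$ is a section of $F$ along $Z\times X\to X$. It spreads out by $(\mathrm H_n)$, and we apply Lemma~\ref{base-change} with $S=1$.

Now the types $X$ for which (ii) holds for all $F$ are stable under binary products, by currying. They are stable under pushouts by (i), since a section over a pushout of $X_1\leftarrow X_0\to X_2$ consists of sections over $X_1$ and $X_2$ and a section of a family of identity types over $X_0$.
\end{proof}

The next lemma is a descent statement. To avoid higher cocycle conditions we use finite join powers, as in Rijke's join construction \cite{rijke}. Recall that the join $A*B$ is the pushout of $A\leftarrow A\times B\to B$, and that a join of $k$ inhabited types is $(k-2)$-connected.

\begin{lemma}\label{descent}
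Let $n\geq-1$ and assume $(\mathrm H_{n-1})$. Let $W\to S$ be a flat map of affine schemes. Let $E$ be a family over $S$ such that each $E(s)$ is $\|W_s\|$-null and has $(n-1)$-homogeneous identity types. A section $\sigma$ of $E$ along $Z\to S$ spreads out as soon as its pullback to $Z_W$ does.
\end{lemma}

\begin{proof}
Let $J_k(s)$ be the join of $k$ copies of $W_s$. It is flat cellular. We show by induction on $k\geq1$ that the section $\sigma_k$ of $s\mapsto E(s)^{J_k(s)}$, whose value at $z$ is the constant map at $\sigma(z)$, spreads out. For $k=1$ this is Lemma~\ref{base-change}. For the induction step we use
\[ E(s)^{J_{k+1}(s)}\simeq\sum_{a:E(s)^{W_s}}\ \sum_{b:E(s)^{J_k(s)}}\ \prod_{(w,j):W_s\times J_k(s)}a(w)=b(j). \]
The first two components of $\sigma_{k+1}$ are $\sigma_1$ and $\sigma_k$, which are defined over a common affine $S'$. The third component is then a section along $Z\to S'$ of a family of types which are $(n-1)$-homogeneous by Lemma~\ref{sums-products}. It spreads out by $(\mathrm H_{n-1})$.

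The map $J_{n+2}(s)\to\|W_s\|$ is $n$-connected and $E(s)$ is an $n$-type, so both maps in
\[ E(s)\to E(s)^{\|W_s\|}\to E(s)^{J_{n+2}(s)} \]
are equivalences. Their composite sends $\sigma$ to $\sigma_{n+2}$.
\end{proof}

\begin{theorem}\label{stability}
The statement $(\mathrm H_n)$ holds for all $n$. The $n$-homogeneous types are stable under identity types, dependent sums, and dependent products over flat schemes.
\end{theorem}

\begin{proof}
The case $n=-2$ is trivial. Assume $(\mathrm H_{n-1})$, and let $\sigma$ be a section along $Z\to S$ of a family $E$ of $n$-homogeneous types. For each $s:S$, the map $Z_s\to E(s)$ given by $\sigma$ factors through the zero set of a finite system of polynomials. By Zariski-local choice there is a Zariski cover $W=\sum_iD(f_i)\to S$ and, for $w:W$ over $s$, a chosen system with zero set $V_w$ and a chosen factorization
\[ Z_s\to V_w\to E(s). \]
By boundedness, $W$ splits into finitely many affine pieces on which the numbers of variables and equations and a bound on the degrees are constant. On each piece the coefficients are functions to $R$. So $V=\sum_{w:W}V_w$ is affine by duality, and the pullback of $\sigma$ to $Z_W$ is defined over $V$. The map $W\to S$ is flat with inhabited fibers, so Lemma~\ref{descent} proves $(\mathrm H_n)$.

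By Lemma~\ref{sums-products}, it remains to see that flat schemes are flat cellular. A union of two subtypes is their pushout along their intersection. So in a flat affine scheme, $D(f_1,\dots,f_m)$ is the pushout of $D(f_1)$ and $D(f_2,\dots,f_m)$ along $D(f_1f_2,\dots,f_1f_m)$, and it is flat cellular by induction on $m$. A union of $m$ flat affine opens is a pushout of the first one and the union of the others along an open of the first one, and a second induction concludes.
\end{proof}

In particular the fibers of a map between $n$-homogeneous types are $n$-homogeneous. We also get the following form of microlinearity.

\begin{corollary}\label{microlinear}
Let $\tau:Z\to S$ be a map from a pinching to an affine scheme such that $\cO(S)\to\cO(Z)$ is bijective. For a family $E$ of $n$-homogeneous types over $S$, the restriction $\prod_{s:S}E(s)\to\prod_{z:Z}E(\tau z)$ is an equivalence.
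\end{corollary}

\begin{proof}
A section along $\tau$ is defined over some affine $S'$ with $Z\to S'\to S$. The map $\cO(S')\to\cO(Z)=\cO(S)$ gives a section $S\to S'$ under $Z$. So restriction is surjective. It is an embedding by induction on $n$, applied to families of identity types.
\end{proof}

\section{Global lifts and algebraic stacks}

In this section we reduce lifting problems for homogeneous types to systems of linear equations. We then use the resulting global lifts to prove that algebraic stacks are homogeneous.

\subsection{Linear systems}

\begin{definition}
A type $L$ is \emph{weakly inhabited} if $(L\to r=0)$ implies $r=0$ for all $r:R$.
\end{definition}

Inhabited types are weakly inhabited, and weakly inhabited types are stable under dependent sums. If $L$ is weakly inhabited and $L\to\|L'\|$, then $L'$ is weakly inhabited.

The next two lemmas use only the duality axiom. The first adapts an argument of Coquand given in \cite[Section 2.3]{CRMW}.

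\begin{lemma}\label{linear-systems}
Let $A$ be finitely presented, $\Lambda$ a $q\times p$ matrix over $A$ and $b:A^q$. Suppose that for each $s:\Spec A$ the type of solutions $u:R^p$ of $\Lambda(s)u=b(s)$ is weakly inhabited. Then $\Lambda u=b$ has a solution in $A^p$.
\end{lemma}

\begin{proof}
Let $s:\Spec A$ and let $y:R^q$ be a row with $y\Lambda(s)=0$. Any solution at $s$ shows that $yb(s)=0$, so $yb(s)=0$. By duality for $A[Y_1,\dots,Y_q]$, there is a column $U$ of polynomials with $Yb=Y\Lambda U$. The terms of degree one in $Y$ give $b=\Lambda U(0)$.
\end{proof}

Let $S_0\subseteq S$ be a thickening, $E$ a family over $S$ and $\sigma_0$ a section over $S_0$. We write
\[ \Ext_{\sigma_0}(s)=\sum_{e:E(s)}\ \prod_{p:s\in S_0}e=\sigma_0(s,p). \]
An extension of $\sigma_0$ to $S$ is the same as a section of $\Ext_{\sigma_0}$.

\begin{lemma}\label{affine-lifts}
Let $S_0\subseteq S$ be a square-zero thickening, $V\to S$ a map of affine schemes and $\rho_0$ a section of it over $S_0$. If each $\Ext_{\rho_0}(s)$ is weakly inhabited, then $\rho_0$ extends to $S$.
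\end{lemma}

\begin{proof}
Let $A=\cO(S)$ and let $\nu$ be a column of generators of the ideal $N$ of $S_0$. Present $V$ inside $S\times R^m$ by a column $P$ of polynomials over $A$. Then $\rho_0$ is given by some $a:A^m$ such that the entries of $P(a)$ are in $N$. Let $J$ be the Jacobian matrix of $P$ at $a$. Since $N^2=0$, for a matrix $M$ we have
\[ P(a+M\nu)=P(a)+JM\nu. \]
It is enough to find $M$ over $A$ making the right side zero, and this is a linear system in $M$. An element of $\Ext_{\rho_0}(s)$ is a point $v:V_s$ such that $\nu(s)=0$ implies $v=a(s)$. By duality $v=a(s)+M\nu(s)$ for some matrix $M$ over $R$, which solves the system at $s$. So Lemma~\ref{linear-systems} applies.
\end{proof}

\begin{proposition}\label{lifts-descend}
Let $S_0\subseteq S$ be a square-zero thickening, $E$ a family of $n$-homogeneous types over $S$ and $\sigma_0$ a section over $S_0$. Let $W\to S$ be a map of affine schemes with weakly inhabited fibers. If $\Ext_{\sigma_0}$ has a section over $W$, then $\sigma_0$ extends to $S$.
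\end{proposition}

\begin{proof}
Let $Z$ be the pinching of
\[ S_0\longleftarrow W\times_SS_0\subseteq W. \]
The hypothesis gives a section of $E$ along $Z\to S$ which is $\sigma_0$ on $S_0$. By Theorem~\ref{stability} it comes from a section $\sigma'$ over an affine $V$, with $Z\to V\to S$. Let $\rho_0$ be the composite $S_0\to Z\to V$. The composite $W\to Z\to V$ gives maps $W_s\to\Ext_{\rho_0}(s)$. By Lemma~\ref{affine-lifts}, $\rho_0$ extends to a section $\rho:S\to V$. Then $\sigma'\circ\rho$ extends $\sigma_0$.
\end{proof}

\subsection{Topologies and covers}

To treat Zariski and étale stacks together, we use topologies generated by roots of monic polynomials.

\begin{definition}
A \emph{topology} is a sequence of finitely generated ideals $H_d\subseteq R[c_1,\dots,c_d]$, for $d\geq1$, with $H_1=(1)$. A monic polynomial $g$ of degree $d\geq 1$ over an $R$-algebra is \emph{admissible} if $H_d$, evaluated at the coefficients of $g$, generates the unit ideal.

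A \emph{sheaf} is a type which is $\|\Spec R[T]/(g)\|$-null for all admissible $g$ over $R$. A type $L$ is \emph{locally inhabited} if every proposition which is a sheaf and follows from $L$ is true. A map is \emph{locally surjective} if its fibers are locally inhabited.
\end{definition}

Taking $H_d=0$ for $d>1$ gives the Zariski topology. There every type is a sheaf and locally surjective means surjective. The étale topology is obtained when the admissible polynomials are Wraith's unramifiable ones, which are defined by a condition of this form \cite{wraith,CLN,CM}. From now on we fix a topology.

An \emph{elementary cover} of an algebra $A$ is an $A$-algebra $\prod_{i=1}^mA_{f_i}[T]/(g_i)$, where $(f_1,\dots,f_m)=A$ and $g_i$ is admissible over $A_{f_i}$. For finitely presented $A$ we use the same name for the map of spectra, which is flat. A \emph{cover} of an affine scheme is a finite composite of elementary covers.

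\begin{lemma}\label{covers}
Covers have the following properties.
\begin{enumerate}[(i)]
\item The fibers of a cover are weakly inhabited. If $W\to S$ is an elementary cover, every sheaf is $\|W_s\|$-null.
\item Let $B\to A$ be a surjection of algebras with nilpotent kernel. Every elementary cover of $A$ is the base change of an elementary cover of some finitely presented algebra $C$ along a composite $C\to B\to A$.
\item A family of locally inhabited types over an affine scheme has a section over some cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A fiber $W_s$ of an elementary cover receives a map from $G=\Spec R[T]/(g)$ for some admissible $g$. Since $R\to R[T]/(g)$ is injective, $G$ is weakly inhabited by duality. So is $W_s$, and the fibers of a composite are dependent sums of such types. For a sheaf $X$ we have
\[ X^{\|W_s\|}\simeq X^{\|G\|\times\|W_s\|}\simeq X^{\|G\|}\simeq X. \]

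(ii) Lift the $f_i$ and the coefficients of the $g_i$. Generating the unit ideal can be checked modulo a nilpotent ideal, so this gives an elementary cover of $B$. After clearing denominators, its definition involves finitely many elements of $B$ and finitely many equations between them. These present $C$.

(iii) For a type $L$, let $Q_0(L)=\|L\|$, and let $Q_{k+1}(L)$ state that there is an admissible $g$ with $\Spec R[T]/(g)\to Q_k(L)$. This sequence is increasing, as $T$ is admissible. Boundedness on $\Spec R[T]/(g)$ shows that $\exists_kQ_k(L)$ is a sheaf, so this proposition holds when $L$ is locally inhabited. For our family $L$ over $S$, boundedness now gives one $k$ such that $Q_k(L(s))$ for all $s$.

We use induction on $k$. For $k=0$ we apply Zariski-local choice. For $k>0$, Zariski-local choice selects the polynomial $g$ on each member of a cover by principal opens, and by boundedness we may assume that its degree is constant on each member. These polynomials are admissible at each point, hence admissible by duality. They define an elementary cover over which $Q_{k-1}(L(s))$ holds.
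\end{proof}

\subsection{Lifts exist globally}

\begin{theorem}\label{global-lifts}
Let $f:X\to Y$ be a map with $n$-homogeneous fibers. The following are equivalent:
\begin{enumerate}[(i)]
\item $f$ is formally smooth.
\item For all $y:Y$ and all closed dense $P$, the map $\fib_f(y)\to\fib_f(y)^P$ is locally surjective.
\item For every thickening $S_0\subseteq S$, every commutative square
\[
\begin{tikzcd}
S_0\ar[r]\ar[d,hook] & X\ar[d,"f"]\\
S\ar[r,swap,"b"]\ar[ru,dashed] & Y
\end{tikzcd}
\]
has a diagonal filler.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (iii) with $S=1$ gives (i). Assume (ii). To prove (iii) we may assume that the thickening is square-zero. The square is a section $\sigma_0$ over $S_0$ of the family $s\mapsto\fib_f(b(s))$, and each $\Ext_{\sigma_0}(s)$ is locally inhabited. By Lemma~\ref{covers}, $\Ext_{\sigma_0}$ has a section over a cover, and this cover has weakly inhabited fibers. We conclude by Proposition~\ref{lifts-descend}.
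\end{proof}

\begin{corollary}\label{smoothness-descends}
Let $U\to X$ be a locally surjective map between homogeneous types. If $U$ is formally smooth, so is $X$.
\end{corollary}

\begin{proof}
Let $P$ be the proposition $\epsilon=0$ with $\epsilon^2=0$, and let $x_0:P\to X$. By Lemma~\ref{covers}(iii), $x_0$ lifts to $U$ over a cover $W_0\to P$. Applying Lemma~\ref{covers}(ii) to each step, we find a cover $W\to1$ with $W_0=W\times P$. By Theorem~\ref{global-lifts}, the map $W_0\to U$ extends to $W$. So $\Ext_{x_0}$ has a section over $W$, and Proposition~\ref{lifts-descend} applies.
\end{proof}

\subsection{Algebraic stacks are homogeneous}

\begin{theorem}\label{quotients}
Let $X$ be a sheaf with $(n-1)$-homogeneous identity types. Suppose that there is a formally smooth, locally surjective map $p:U\to X$ with $U$ homogeneous. Then $X$ is $n$-homogeneous.
\end{theorem}

\begin{proof}
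By Theorem~\ref{stability} there is an $m$ such that all fibers of $p$ are $m$-homogeneous. Let $\varphi:Z\to X$ be a map from a pinching. By Lemma~\ref{covers}(iii), its restriction to $Z_2$ lifts to $U$ over a cover of $Z_2$. We show that $\varphi$ factors through an affine scheme by induction on the number of elementary steps in this cover, for all $Z$ and $\varphi$ at once.

If there are no steps, we have a lift on $Z_2$, hence on $Z_0$. By Theorem~\ref{global-lifts} it extends to $Z_1$. So $\varphi$ lifts to $Z\to U$, and $U$ is pinchable.

Otherwise let $Z_2'\to Z_2$ be the step with target $Z_2$. Lemma~\ref{covers}(ii), applied to $\cO(Z)\to\cO(Z_2)$, gives a map $Z\to S$ to an affine scheme and an elementary cover $W\to S$ with $Z_2'=Z_2\times_SW$. By induction $Z_W\to X$ factors through an affine scheme. By Lemma~\ref{covers}(i), we can apply Lemma~\ref{descent} to the constant family $X$ over $S$. So $\varphi$ factors through an affine scheme as well.
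\end{proof}

\begin{definition}
An \emph{atlas} of a type $X$ is a formally smooth, locally surjective map from a scheme to $X$. An \emph{algebraic $(-2)$-stack} is a contractible type. An \emph{algebraic $(n+1)$-stack} is a sheaf which has an atlas and whose identity types are algebraic $n$-stacks.
\end{definition}

\begin{corollary}\label{stacks-homogeneous}
Schemes are $0$-homogeneous and algebraic $n$-stacks are $n$-homogeneous. In particular, formally smooth maps between such types have global lifts along all thickenings.
\end{corollary}

\begin{proof}
Let $X$ be a scheme with a finite affine open cover $(U_i)$. For $x,y:X$ with $x\in U_i$, the proposition $x=y$ is the sum, over the open proposition $y\in U_i$, of the closed proposition $x=_{U_i}y$. It is $(-1)$-homogeneous by Lemma~\ref{first-examples} and Theorem~\ref{stability}. The map $\sum_iU_i\to X$ is a formally smooth surjection from an affine scheme, so Theorem~\ref{quotients} for the Zariski topology applies. The claim about stacks follows from Theorem~\ref{quotients} by induction on $n$.
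\end{proof}

\begin{example}
Let $G$ be a formally smooth homogeneous group. The identity types of $BG$ and the fibers of $1\to BG$ are merely $G$. So $BG$ is homogeneous, and it is formally smooth as a quotient of $1$. For abelian $G$ the same holds for every $K(G,k)$, by induction.

If $W$ is a flat scheme, for instance $\mathbb A^m$ or $\mathbb P^m$, then $Y^W$ is homogeneous for every homogeneous $Y$. This covers the type $W\to B\mathrm{GL}_r$ of vector bundles and the types $W\to K(R^\times,k)$, with no properness or representability assumption. Increasing unions of schemes are homogeneous by Lemma~\ref{first-examples}.
\end{example}

\subsection{A formally smooth set without global lifts}

\begin{proposition}\label{no-global-lift}
There are a formally smooth set $X$ with closed identity types, a square-zero thickening $S_0\subseteq S$ and a map $S_0\to X$ which does not extend to $S$.
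\end{proposition}

\begin{proof}
In the plane with coordinates $(t,u)$, consider the open cover by $U_0=\{t\neq0\}$ and $U_1=\{t\neq1\}$. Let $X$ be the quotient set of $U_0+U_1$ in which the two copies of a point are identified when $u^2=0$. Its identity types are closed, and it is formally smooth as a quotient of a smooth scheme. Let $\pi:X\to R^2$ be the projection, and put
\[ S_0=\{u^2=0\}\subseteq S=\{u^3=0\}. \]
The fibers of $\pi$ over $S_0$ are contractible, so $\pi$ has a section $\varphi_0$ over $S_0$.

Suppose that $\varphi:S\to X$ extends $\varphi_0$. By duality the second coordinate of $\pi\varphi(t,u)$ is $u+\beta(t)u^2$ for some polynomial $\beta$, so its square is $u^2$. Fix $t$. Since $\Spec R[u]/(u^3)$ has choice and only constant maps to $\Bool$, the map $\varphi(t,-)$ lands in the image of $U_i$ for some $i$. It cannot land in both images, since then $u^3=0$ would imply $u^2=0$, contradicting duality. So we get a function $i:R\to\{0,1\}$. It is an idempotent of $R[t]$, hence constant. But $\pi\varphi(t,0)=(t,0)$ forces $i(0)=1$ and $i(1)=0$.
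\end{proof}

\section{Tangent spaces}

In this section we characterize the three classes of maps by their differentials. As in \cite{CRMW}, we put $\D(1)=\{t:R\mid t^2=0\}$, we define $T_x(X)$ as the type of pointed maps $(\D(1),0)\to(X,x)$, and we write $df_x$ for composition with $f$. For a higher type $X$ the tangent spaces are higher types too.

\subsection{Smooth, étale and unramified maps between homogeneous types}

For $\epsilon^2=0$ and $x:X$ we put
\[ N_\epsilon(x)=\sum_{x':X}(\epsilon=0\to x=x'). \]
This is the fiber of $X\to X^{\epsilon=0}$ over the constant map at $x$. It is also the type of pointed maps $Z_\epsilon\to(X,x)$, where $Z_\epsilon$ is the pinching of $1\leftarrow(\epsilon=0)\subseteq1$.

For $a:R^l$ we will use the pointed affine scheme
\[ D_a=\{t:\D(1)\mid ta=0\} \]
and the pinching $C_a$ of $1\leftarrow(a=0)\subseteq(a=0)\times\D(1)$, where the inclusion is given by $0:\D(1)$. The evident pointed map $C_a\to D_a$ induces an isomorphism on algebras of functions, both being $R\oplus(R/(a))\,t$. So Corollary~\ref{microlinear} applies to it.

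\begin{lemma}\label{neighbours-lift}
Let $f:X\to Y$ be a map between homogeneous types and let $x:X$. If $df_x$ is surjective, then so is $N_\epsilon(x)\to N_\epsilon(f(x))$ whenever $\epsilon^2=0$.
\end{lemma}

\begin{proof}
We have to lift a pointed map $\gamma:Z_\epsilon\to Y$. It factors through an affine scheme $V\subseteq R^m$, the zero set of some $G:R^m\to R^l$. Let $v_0,v_1:V$ be the images of the base point and of the other point of $Z_\epsilon$. By duality $v_1=v_0+\epsilon u$ for some $u:R^m$. Put $a=dG_{v_0}(u)$. Then $G(v_0+tu)=ta$ for all $t:\D(1)$. In particular $\epsilon a=0$, and $Z_\epsilon\to V$ is the composite
\[ Z_\epsilon\xrightarrow{\ (0,\epsilon)\ }D_a\xrightarrow{\ t\mapsto v_0+tu\ }V. \]
So $\gamma$ factors through a pointed map $\delta:D_a\to Y$, and it is enough to lift $\delta$.

A pointed lift of $\delta$ is a section of the family $F(t)=\fib_f(\delta(t))$ with value $x$ at $0$. If $a=0$, then $D_a=\D(1)$ and such a section exists because $df_x$ is surjective. By choice for the closed proposition $a=0$, there is a function from $a=0$ to the type of these sections. This is exactly a section of $F$ along $C_a\to D_a$ with value $x$ at the base point. It extends to $D_a$ by Corollary~\ref{microlinear}.
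\end{proof}

\begin{definition}
A map $f:X\to Y$ \emph{reflects extensions} if, whenever $\epsilon^2=0$, a map $x_0:(\epsilon=0)\to X$ extends to $1$ as soon as $f\circ x_0$ does.
\end{definition}

This is automatic when $X$ is formally smooth. It plays the role of injectivity on obstruction spaces in the smoothness criterion of classical deformation theory \cite{FM}.

\begin{theorem}\label{differential-criteria}
Let $f:X\to Y$ be a map between homogeneous types.
\begin{enumerate}[(i)]
\item $f$ is formally unramified if and only if every $df_x$ is an embedding.
\item $f$ is formally smooth if and only if it reflects extensions and every $df_x$ is surjective.
\item $f$ is formally étale if and only if it reflects extensions and every $df_x$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Since (iii) is the conjunction of (i) and (ii), we prove these two.

We begin with the direct implications. The fiber of $df_x$ over $v$ is $\prod_{t:\D(1)}\Ext_x(t)$, where $x$ is seen as a section of $t\mapsto\fib_f(v(t))$ over $\{0\}$. If $f$ is formally unramified, this is a product of propositions. If $f$ is formally smooth, it is inhabited by choice for $\D(1)$. In that case $f$ also reflects extensions: if $y$ extends $f\circ x_0$, then $x_0$ defines a map to $\fib_f(y)$, which extends.

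For the converse in (ii), take $\epsilon^2=0$ and a map $(\epsilon=0)\to\fib_f(y)$. As $f$ reflects extensions, we may assume that its first component is constant at some $x:X$. Its second component $e:(\epsilon=0)\to f(x)=y$ gives an element $(y,e)$ of $N_\epsilon(f(x))$. By Lemma~\ref{neighbours-lift} there are $x':X$, $h:(\epsilon=0)\to x=x'$ and $q:f(x')=y$ such that $f(h(p))\cdot q=e(p)$ for all $p$. So $(x',q)$ is the required extension.

For the converse in (i), the tangent space of $\fib_f(f(x))$ at $x$ is the fiber of $df_x$ over the constant vector, so it is contractible. By path induction, all tangent spaces of all fibers of $f$ are contractible. A type $F$ is formally unramified as soon as $N_\epsilon(z)$ is contractible for all $z:F$ and $\epsilon^2=0$. So it is enough to prove the following by induction on $n$: if $F$ is $n$-homogeneous and $T_z(F)$ is contractible, then $N_\epsilon(z)$ is contractible.

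This is trivial for $n=-2$. In general, Lemma~\ref{neighbours-lift} applied to $z:1\to F$ shows that $N_\epsilon(z)$ is connected. Types of pointed maps commute with loop spaces. So the tangent space of $z=z$ at $\mathrm{refl}$ is $\Omega T_z(F)$, which is contractible, and $\Omega N_\epsilon(z)=N_\epsilon(\mathrm{refl})$ is contractible by induction. A connected pointed type with contractible loop space is contractible.
\end{proof}

\subsection{The hypotheses are needed}

\begin{proposition}\label{no-criteria}
None of the three statements of Theorem~\ref{differential-criteria} holds for all maps between formally smooth sets.
\end{proposition}

\begin{proof}
Let $\epsilon^2=0$, and let $Y$ be the quotient of $\Bool$ whose two points are equal exactly when $\epsilon=0$. It is formally smooth. A map $\D(1)\to Y$ lifts to $\Bool$ by choice, so it is constant. Hence $1\to Y$ and $Y\to1$ induce equivalences on tangent spaces, and both reflect extensions. If $Y\to1$ is formally unramified then $\epsilon=0$. If $1\to Y$ is formally smooth, then so is its fiber $\epsilon=0$, and again $\epsilon=0$. Each statement would therefore imply $\D(1)=\{0\}$, contradicting duality.
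\end{proof}

For quotients, homogeneity is precisely the missing condition.

\begin{corollary}\label{necessity}
Let $X$ be formally smooth and homogeneous, and let $f:X\to Y$ be a surjection onto any type, with $n$-homogeneous fibers. Then $f$ is formally smooth if and only if its differentials are surjective and $Y$ is homogeneous.
\end{corollary}

\begin{proof}
By Theorem~\ref{differential-criteria}, we only need to show that $Y$ is homogeneous when $f$ is formally smooth. Every identity type of $Y$ is merely of the form $f(x)=y$, which is a fiber of $\fib_f(y)\to X$. So these identity types are $m$-homogeneous for a fixed $m$, and Theorem~\ref{quotients} for the Zariski topology applies.
\end{proof}

\begin{remark}
Reflecting extensions cannot be replaced by a condition imposed at each point of the source, even for schemes. Indeed the map $(\epsilon=0)\to1$, with $\epsilon^2=0$, is an equivalence as soon as its source has a point. So it satisfies every such condition which holds for equivalences. Yet it is formally smooth only if $\epsilon=0$.
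\end{remark}

\subsection{Formally smooth homogeneous sets have flat tangent spaces}

Tangent spaces are no longer finite free in our generality, as the example $R^R=R[T]$ shows. What remains true is flatness.

\begin{proposition}\label{flat-tangent}
Let $X$ be formally smooth and homogeneous, and let $x:X$. Then $T_x(X)$ is formally smooth. If $X$ is a set, then $T_x(X)$ is a flat $R$-module.
\end{proposition}

\begin{proof}
A map $(\epsilon=0)\to T_x(X)$ is a pointed map $C_\epsilon\to X$. It extends to $D_\epsilon$ by Corollary~\ref{microlinear}. If $\epsilon^2=0$ then $D_\epsilon\subseteq\D(1)$ is a thickening, so it extends to $\D(1)$ by Theorem~\ref{global-lifts}. This proves the first claim.

Let $X$ be a set. For a finitely presented module $M$, let $\D(M)$ be the spectrum of the square-zero extension $R\oplus M$, and let $\Theta(M)$ be the set of pointed maps $\D(M)\to(X,x)$. Corollary~\ref{microlinear}, applied to the pinching of $\D(M')\leftarrow1\subseteq\D(M)$, shows that the functor $\Theta$ preserves finite products. So $T_x(X)=\Theta(R)$ is a module, $\Theta(R^k)=T_x(X)^k$, and matrices act in the usual way. For a finitely generated $K\subseteq R^k$, let $Z(K)$ be the pinching of $1\leftarrow\D(R^k/K)\subseteq\D(R^k)$. Then $\cO(Z(K))=R\oplus K$.

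We check the equational criterion for flatness \cite[Chapter VIII]{LQ}. Let $a:R^k\to R$ be linear and let $v:\Theta(R^k)$ satisfy $\Theta(a)v=0$. We need a linear $b:R^m\to R^k$ with $ab=0$ such that $v$ is in the image of $\Theta(b)$.

Let $K\subseteq R$ be the image of $a$. Then $a$ induces $Z(K)\to\D(R^k)$, and $v$ is constant along this map. So we have a section of the family $d\mapsto(v(d)=x)$, which is defined over some affine $V$ with $Z(K)\to V\to\D(R^k)$. The algebra $R\oplus K$ is the filtered colimit of the algebras $R\oplus R^k/L$, for finitely generated $L\subseteq\ker a$. As $\cO(V)$ is finitely presented over $R\oplus R^k$, some inclusion $\D(R^k/L)\subseteq\D(R^k)$ factors through $V$. Hence $v$ is constant on $\D(R^k/L)$, and it defines a map $Z(L)\to X$.

This map factors through an affine scheme. Choose a surjection $b:R^m\to L$. The algebra $R\oplus L$ is the filtered colimit of the algebras $R\oplus R^m/L'$, for finitely generated $L'\subseteq\ker b$. So $Z(L)\to X$ factors through some $\D(R^m/L')$. By Theorem~\ref{global-lifts}, the resulting map $\D(R^m/L')\to X$ extends to $w:\Theta(R^m)$. Viewing $b$ as a map to $R^k$, we have $v=\Theta(b)w$ and $ab=0$.
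\end{proof}

A formally smooth module which is the kernel of a map between finite free modules is finite free \cite[Section 4.2]{CRMW}. So $T_x(X)$ is finite free whenever it is such a kernel, as happens for schemes.

\section{Smooth maps are locally standard}

In this section we give the local algebraic description of smoothness over an arbitrary affine base. An $A$-algebra is \emph{standard smooth} if it is of the form $A[X_1,\dots,X_m]/(P_1,\dots,P_r)$, with $r\leq m$ and $\det(\partial P_i/\partial X_j)_{i,j\leq r}$ invertible in the quotient.

\subsection{Affine schemes, using duality alone}

The equivalence of (ii) and (iii) below is classical \cite[\S17]{EGA}. We include a constructive proof.

\begin{theorem}\label{affine-standard}
Assume only the duality axiom. For a map $A\to B$ of finitely presented $R$-algebras, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Spec B\to\Spec A$ is formally smooth.
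\item For every $A$-algebra $E$ and every nilpotent ideal $N\subseteq E$, with no finiteness assumption, every $A$-algebra map $B\to E/N$ lifts to $E$.
\item There are $b_1,\dots,b_k$ generating the unit ideal of $B$ such that each $B_{b_i}$ is standard smooth over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $B=A[X]/I$, where $X=(X_1,\dots,X_m)$ and $I$ is generated by a column $P$ with Jacobian matrix $J$. Put $C=A[X]/I^2$. The $A$-algebra sections of $C\to B$ are the maps $X\mapsto X+MP$, where $M$ is a matrix over $C$ such that
\begin{equation}\label{section-equation}
P+JMP=0\quad\text{over }C.
\end{equation}
We show that each condition is equivalent to the solvability of \eqref{section-equation}.

Assume (i). Apply Lemma~\ref{affine-lifts} to $S_0=\Spec B\subseteq S=\Spec C$, to $V=S\times_{\Spec A}\Spec B$ and to the diagonal section. This gives a section of $C\to B$.

Such a section implies (ii). Indeed we may assume $N^2=0$, and then lifting the images of the $X_i$ gives a map $C\to E$, which we compose with the section. Condition (ii) implies (i) by duality, taking $E=R$ with the $A$-algebra structure given by a point of $\Spec A$.

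Assume (iii). Maps out of a standard smooth algebra lift along square-zero ideals: lift the coordinates arbitrarily, then correct the first $r$ of them using the inverse of the Jacobian block. So if $c_i:C$ lifts $b_i$, the map $C_{c_i}\to B_{b_i}$ has a section, and \eqref{section-equation} is solvable over $C_{c_i}$. The $c_i$ generate the unit ideal and the system is linear, so it is solvable over $C$.

Finally, assume \eqref{section-equation}. Differentiating gives $J=-JMJ$ over $B$. By the Cauchy--Binet formula, the ideal of $r$-minors of $J$ in $B$ equals its square. So it is generated by an idempotent $e_r$ \cite[Lemma II.4.6]{LQ}. We have $e_0=1$, $e_{r+1}\in(e_r)$, and $e_r=0$ for large $r$. Hence the elements $b=(1-e_{r+1})\mu$, for all $r$ and all $r$-minors $\mu$, generate the unit ideal.

Fix such a $b$, and reorder so that $\mu$ uses the first $r$ rows and columns. Over $B_b$, the minor $\mu$ is invertible and all $(r+1)$-minors vanish, so every row of $J$ is a combination of the first $r$ rows. By \eqref{section-equation}, the module $(I/I^2)_b$ is then generated by $P_1,\dots,P_r$. Let $\beta:A[X]$ lift $b$. The image of $I$ in $A[X]_\beta/(P_1,\dots,P_r)$ equals its square, so it is generated by an idempotent. The quotient by an idempotent is a localization at one element. Hence for some $G:A[X]$ we have
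\[ B_b=A[X,Y]/(P_1,\dots,P_r,\,YG-1). \]
The Jacobian determinant with respect to $X_1,\dots,X_r,Y$ is $\mu G$, which is invertible.
\end{proof}

\subsection{Schemes and stacks}

We now use all three axioms again.

\begin{corollary}\label{stack-standard}
Formally smooth maps have the following local descriptions.
\begin{enumerate}[(i)]
\item A map of schemes $f:X\to Y$ is formally smooth if and only if $X$ has a finite cover by affine opens $\Spec B_i$, each mapping into an affine open $\Spec A_i$ of $Y$, with $B_i$ standard smooth over $A_i$.
\item A map $f:X\to\Spec A$ from an algebraic $n$-stack is formally smooth if and only if $X$ has an atlas which is, over $\Spec A$, a finite sum of spectra of standard smooth $A$-algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Cover $Y$ by finitely many affine opens, and their preimages likewise. For any such choice of charts, the fibers of the maps between charts form finite open covers of the fibers of $f$. So $f$ is formally smooth exactly when the maps between charts are. Now apply Theorem~\ref{affine-standard}.

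(ii) Let $f$ be formally smooth and let $U\to X$ be an atlas. Then $U\to\Spec A$ is formally smooth. By Theorem~\ref{affine-standard}, $U$ has a finite open cover by spectra of standard smooth $A$-algebras, and their sum is again an atlas. Conversely, let $U$ be such an atlas and $s:\Spec A$. Then $U_s$ is formally smooth by Theorem~\ref{affine-standard}, and $U_s\to X_s$ is a locally surjective map between homogeneous types. So $X_s$ is formally smooth by Corollary~\ref{smoothness-descends}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Comparison with the external definitions}

Here we reason externally and classically. Let $k$ be a commutative ring. Consider the topos of Zariski sheaves of sets on finitely presented $k$-algebras, with $R$ the affine line. Every $k$-scheme defines an object of this topos by its functor of points.

\begin{proposition}
Let $f:X\to Y$ be a morphism of $k$-schemes which are locally of finite presentation. Then $f$ is smooth, unramified or étale in the usual sense if and only if it is internally formally smooth, formally unramified or formally étale, respectively.
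\end{proposition}

\begin{proof}
At a stage $\Spec C$, a list of nilpotent elements generates a nilpotent ideal $N$, and the associated closed dense proposition is represented by $\Spec C/N$. So by Kripke--Joyal semantics, the internal statements concern lifting problems for $f$ against $\Spec C/N\subseteq\Spec C$, with $C$ finitely presented and $N$ finitely generated and nilpotent. Internal formal smoothness says that each such problem is solvable Zariski-locally on $\Spec C$. Being internally formally unramified says that it has at most one solution. The usual properties imply these.

Conversely, let $\Spec B\subseteq X$ be an affine open mapping into an affine open $\Spec A\subseteq Y$. In the smooth case, write $B=A[X]/I$ and take $C=A[X]/I^2$ and $N=I/I^2$. The local lifts of $\Spec B\to X$ land in $\Spec B$, because a nilpotent extension does not change the underlying space. So the linear system \eqref{section-equation} is solvable locally on $\Spec C$, hence over $C$. As in the proof of Theorem~\ref{affine-standard}, $B$ is then formally smooth over $A$ in the usual sense, and so it is smooth.

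In the unramified case take $C=B\oplus\Omega_{B/A}$ and $N=\Omega_{B/A}$. The two lifts $b\mapsto(b,0)$ and $b\mapsto(b,db)$ agree, so $\Omega_{B/A}=0$. The étale case is the conjunction of the other two.
\end{proof}

\end{document}
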